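\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bP{\mathbb{P}}
\def\CP{\mathbb{C}P}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cY{\mathcal{Y}}
\def\scan{\mathfrak{s}}
\def\lra{\longrightarrow}
\def\Alt{\operatorname{Alt}}
\def\Sym{\operatorname{Sym}}

\title[Injectivity of the scanning map]{On the injectivity of the scanning map for hypersurfaces in a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

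\begin{document}

\begin{abstract}
Alonso and Cantero-Mor\'an proved that the scanning map for smooth hypersurfaces of degree at least $3$ in $\CP^n$ is injective on rational cohomology. We study the same question for a linear system on any smooth projective variety $X$. If $X$ is toric or rational homogeneous, injectivity holds exactly when $X$ contains no line and no conic. If $X$ has no odd cohomology, it holds beyond an adjoint bound that depends only on $\dim X$. If $X$ has odd cohomology, we find the order of growth of the first degree in which injectivity fails. The main tool is a criterion in terms of alternating classes on the powers of $X$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a connected smooth complex projective variety of dimension $n\geq1$, and let $L$ be a very ample line bundle on it. Write $U\subset H^0(X,L)$ for the space of sections transverse to zero, and $\Gamma$ for the space of nowhere vanishing continuous sections of the jet bundle $J^1L$. Taking $1$-jets gives a map $j\colon U\to\Gamma$. Its quotient by scalars is the \emph{scanning map}
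\[
\scan\colon U/\bC^*\lra\Gamma/\bC^*,
\]
whose source is the space of smooth hypersurfaces in $|L|$. If $H^1(X)=0$, the target is weakly equivalent to a component of the space of sections of $\bP(TX\oplus\epsilon)$ \cite{Au2}. Cohomology has rational coefficients throughout. We let $\iota(L)\leq\infty$ be the first degree in which $\scan^*$ is not injective. This is also the first degree in which $j^*$ is not injective (see the appendix).

Aumonier proved that $j$ is a homology isomorphism in degrees $*<\frac{d-1}{2}$ when $L=A^d$ with $A$ very ample \cite{Au1}; see also \cite{To,DH}. Outside this range, Alonso and Cantero-Mor\'an showed that $\scan^*$ is injective in all degrees for $X=\CP^n$ and $L=\cO(d)$ with $d\geq3$ \cite[Theorem~A]{AC}. Their theorem is a special case of our first result.

\begin{atheorem}\label{thm:a}
Let $X$ be a smooth projective toric variety or a rational homogeneous space $G/P$, and let $L$ be ample. The scanning map is injective on rational cohomology if and only if $X$ contains no smooth rational curve $C$ with $L\cdot C\leq2$.
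\end{atheorem}

The condition is necessary on every $X$ (Proposition~\ref{prop:conic}). Its sufficiency comes from a result on all torus actions with isolated fixed points (Theorem~\ref{thm:torus}).

The proof in \cite{AC} detects the cohomology of the section space on an orbit of the automorphism group, as in the work of Peters and Steenbrink \cite{PS} and of Gorinov and Konovalov \cite{GK}. This is possible only for $\CP^n$. Indeed, $H^*(\Gamma)$ is free on $\dim H^*(X)\geq n+1$ generators, while a torus acting faithfully on $X$ has rank at most $n$. The stable range of \cite{Au1} gives injectivity for $A^d$ when $X$ has no odd cohomology and $d>2(n+1)\chi(X)+1$. For $(\CP^1)^n$, for instance, Theorem~\ref{thm:a} replaces this exponential bound by the optimal bound $d\geq3$.

\subsection{Arbitrary varieties}
Fix a very ample line bundle $A$ on $X$ and put
\[
M=K_X\otimes A^{n+2}.
\]
The product of $M$ with any nef line bundle is very ample \cite[Example~1.8.23]{La}.

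\begin{atheorem}\label{thm:b}
Let $d_n=100(n+1)^4$ and suppose that $L\otimes M^{-d_n}$ is nef. The scanning map is injective on rational cohomology if and only if $H^{\mathrm{odd}}(X)=0$.
\end{atheorem}

The point is that $d_n$ does not depend on the Betti numbers of $X$. No such bound exists with $A$ in place of $M$, and for even $n$ no number below $n/3$ can replace $d_n$ (Remark~\ref{rem:sharp}). We have not determined the optimal constant.

\begin{question*}
Does Theorem~\ref{thm:b} hold with $d_n$ linear in $n$?
\end{question*}

If $H^{\mathrm{odd}}(X)\neq0$, then $H^*(\Gamma)$ is infinite dimensional, so $\iota(L)$ is finite. Let $r$ be the least dimension of a closed subvariety of $X$ on which some class of $H^{\mathrm{odd}}(X)$ is non-zero. Thus $1\leq r\leq n$, and $r\geq2$ if $H^1(X)=0$.

\begin{atheorem}\label{thm:c}
If $H^{\mathrm{odd}}(X)\neq0$, there are constants $c,c'>0$ such that
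\[
c\,d^{r}\leq\iota(A^d)\leq c'd^{r}\qquad\text{for all large }d.
\]
If $X\subset\CP^{n+1}$ is a very general hypersurface of odd dimension $n\geq3$ and degree at least $n+2$, then $\iota(\cO(d))=\dim_\bC U+O(d^{n-1})$.
\end{atheorem}

In the last case, injectivity persists almost up to the dimension of the affine variety $U$, above which $U$ has no cohomology.

\subsection{A numerical criterion}
The ring $H^*(\Gamma)$ is freely generated by \emph{linking classes} (Section~\ref{ss:linking}). A class has \emph{length} at most $k$ if it is a linear combination of products of at most $k$ linking classes. Let $Y\subset X$ be a closed subvariety; subvarieties are reduced but may be reducible. For a line bundle $N$, let $h_Y(N)$ be the rank of $H^0(X,N)\to H^0(Y,N|_Y)$. Let $\beta(Y)$ be the rank of $H^*(X)\to H^*(Y)$ if this map vanishes in odd degrees, and put $\beta(Y)=\infty$ otherwise.

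Theorem~\ref{thm:b} and the first part of Theorem~\ref{thm:c} are deduced from the next result, which characterises injectivity up to a controlled change of the line bundle.

\begin{atheorem}\label{thm:d}
Let $0\leq k\leq\infty$.
\begin{itemize}
\item[(i)] Let $N$ be very ample and let $\gamma\geq1$ be an integer such that
\[
\min\{k+1,\beta(Y)\}\leq\gamma\,h_Y(N)\qquad\text{for all }Y\subset X.
\]
If $L\otimes N^{-(4\gamma+8n)}$ is very ample, then $j^*$ is injective on classes of length at most $k$.
\item[(ii)] Conversely, if $j^*$ is injective on classes of length at most $k$, then
\[
\min\{k,\beta(Y)\}\leq(2n+2)\,h_Y(L\otimes M)\qquad\text{for all }Y\subset X.
\]
\end{itemize}
\end{atheorem}

\subsection{Techniques}
We use the inclusion--exclusion spectral sequence of the discriminant, which goes back to Vassiliev \cite{Va}, in a simplicial form close to those of O.~Banerjee \cite{Ba} and of Das and Howe \cite{DH}. Das and Howe use weights to exclude higher differentials in the stable range. Outside that range we cannot compute the first page, but weights still show that a product of linking classes can only be hit by the first differential. We control that differential by a divisibility argument in equivariant cohomology (Theorem~\ref{thm:criterion}).

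It then remains to show that the alternating classes of $X^k$ vanish on the locus where $k$ double points impose dependent conditions on $L$. For this we use either localisation or matroid partition. The application of matroid partition to interpolation is taken from Nagel and Trok \cite{NT}. Linking classes and their relation with equivariant Euler classes are studied in \cite{GK}.

\section{A model of the space of non-singular sections}
In this section we represent products of linking classes in a double complex that computes $H^*(U)$, and deduce a criterion for their independence. Put $V=H^0(X,L)$ and $E=J^1L$, and write $v(x)\in E_x$ for the jet of $v\in V$ at $x$. We extend scalars to $\bC$ whenever we use differential forms.

\subsection{Linking classes}\label{ss:linking}
Since $E$ has rank $n+1$, there is a unique class $a\in H^{2n+1}(E\setminus0)$ with integral $1$ over the unit spheres. It gives a fibrewise rational equivalence from $E\setminus0$ to $X\times K(\bQ,2n+1)$. Pull $a$ back to $\Gamma\times X$ by evaluation. By Thom's description of mapping spaces, $H^*(\Gamma)$ is the free graded commutative algebra on the space of linking classes
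\[
\lambda(\alpha)=\int_Xa\,\alpha\in H^{|\alpha|+1}(\Gamma),\qquad\alpha\in H^*(X),
\]
which is a shifted copy of $H^*(X)$; see \cite[\S8]{Au1}. If $\alpha$ is Poincar\'e dual to a cycle in $Y\subset X$, then $\lambda(\alpha)$ depends only on the restrictions of sections to $Y$.

A class or form on $X^k$ is \emph{alternating} if each permutation of the factors multiplies it by its sign. We write $H^*(X^k)^-$ for the alternating classes and $\Alt$ for the averaging projector onto them. A subscript $i$ indicates pull-back along the $i$th factor. Since $a$ has odd degree, the maps
\[
\lambda_k\colon H^*(X^k)^-\lra H^*(\Gamma),\qquad\lambda_k(\alpha)=\int_{X^k}a_1\cdots a_k\,\alpha,
\]
send $\Alt(\alpha^1\times\dots\times\alpha^k)$ to $\pm\lambda(\alpha^1)\cdots\lambda(\alpha^k)$. Hence they identify $\bigoplus_{i\leq k}H^*(X^i)^-$ with the classes of length at most $k$.

\subsection{The double complex}\label{ss:complex}
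This subsection only uses that $V$ maps linearly to the sections of an algebraic vector bundle $E$ of rank greater than $\dim X$. It therefore also applies to the restriction of $E$ to a smooth subvariety, with $U$ the set of those $v$ that vanish nowhere on the subvariety. Let
\[
Z_k=\{(v,x_1,\dots,x_k)\mid v(x_i)=0\text{ for all }i\}\subset V\times X^k,
\]
and let $H^*_{Z_k}$ be the cohomology of $V\times X^k$ with supports in $Z_k$.

Fix a hermitian metric on $E$. Let $O_k\subset V\times X^k$ be the open set where $|v(x_i)|<1$ for all $i$, so that $O_0=V$. Let $C_k$ be the complex of smooth forms on $V\times X^k$ whose support is contained in $O_k$. Rescaling $v$ deforms the complement of $Z_k$ onto the complement of $O_k$, so $H^*(C_k)=H^*_{Z_k}$. The fibre integrals
\[
\partial=\sum_{i=1}^k(-1)^{i-1}\int_{x_i}\colon C_k\lra C_{k-1}
\]
make $C_\bullet$ a double complex, and $\partial$ commutes with $\Alt$. We place $C_k^{q+2nk}$ in total degree $q-k$. Since $q\leq2\dim V$, each total degree involves finitely many values of $k$.

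\begin{lemma}\label{lem:ss}
The total complex computes $H^*(U)$. Its filtration by $k$ gives a spectral sequence of mixed Hodge structures
\[
E^1_{k,q}=H^{q+2nk}_{Z_k}(nk)\ \Longrightarrow\ H^{q-k}(U),\qquad d^s\colon E^s_{k+s,q+s-1}\lra E^s_{k,q},
\]
in which $E^1_{k,q}$ has weights at least $q$.
\end{lemma}
\begin{proof}
The closed set $U_1=\{v\mid|v(x)|\geq1\text{ for all }x\}$ is a deformation retract of $U$. By a partition of unity on $V\setminus U_1$, there is a $2n$-form $\rho$ on $(V\setminus U_1)\times X$, supported in $O_1$, with fibre integral $1$. The formula
\[
\omega\longmapsto\rho(v,x_1)\wedge\omega(v,x_2,\dots,x_{k+1})
\]
is a contraction of the complex $\cdots\to C_2\to C_1\to C_0'\to0$, where $C_0'$ consists of the forms on $V$ that vanish near $U_1$. So the total complex is quasi-isomorphic to $C_0/C_0'$. This is the complex of germs of forms along $U_1$, which computes $H^*(U)$.

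Integration against compactly supported forms identifies $E^1_{k,q}$ with the dual of $H_c^{2\dim V-q}(Z_k)(\dim V)$, which gives the bound on weights. Fibre integration of forms is adjoint to pull-back. Hence our spectral sequence is dual to the spectral sequence in compactly supported cohomology of the augmented simplicial variety $Z_\bullet\to V$. The latter is a spectral sequence of mixed Hodge structures by \cite[\S8.3]{De2}, applied to the simplicial pair obtained by compactifying $V$ to $\bP(V\oplus\bC)$.
\end{proof}

Let $\theta$ be a Thom form of $E$ supported in the open unit disc bundle. Its pull-back to $V\times X$ lies in $C_1$. Write $\Theta_k=\theta_1\cdots\theta_k\in C_k$.

\begin{lemma}\label{lem:cocycle}
For $\alpha\in H^*(X^k)^-$, the class $j^*\lambda_k(\alpha)$ is represented by a cocycle in $C_0\oplus\dots\oplus C_k$ whose last component is a non-zero constant times $\Theta_k\alpha$.
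\end{lemma}
\begin{proof}
Represent $\alpha$ by a closed alternating form. For degree reasons $\theta=d\psi$ on $E$, and $\psi$ represents $a$ outside the disc bundle. Put
\[
c_i=\int_{x_{i+1},\dots,x_k}\theta_1\cdots\theta_i\,\psi_{i+1}\cdots\psi_k\,\alpha\ \in C_i\qquad(0\leq i\leq k).
\]
Then $c_0$ represents $j^*\lambda_k(\alpha)$ near $U_1$, and $c_k=\Theta_k\alpha$ is closed. In $dc_i$, the term in which $\psi_l$ is differentiated has sign $(-1)^{l-i-1}$. This is the sign of the cyclic permutation of $x_{i+1},\dots,x_l$, so all these terms are equal. Since $c_{i+1}$ is alternating, we obtain
\[
dc_i=(k-i)\int_{x_{i+1}}c_{i+1}=(-1)^i\,\frac{k-i}{i+1}\,\partial c_{i+1}.
\]
Thus $c_0$ plus suitable non-zero multiples of $c_1,\dots,c_k$ is a total cocycle.
\end{proof}

\subsection{A criterion for injectivity}
Let $G_k\subset X^k$ be the open set where $V\to E_{x_1}\oplus\dots\oplus E_{x_k}$ is surjective, and let $D_k$ be its complement.

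\begin{theorem}\label{thm:criterion}
Suppose that $H^*(X^l)^-\to H^*(G_l)$ is injective for all $l\leq k+1$. Then $j^*$ is injective on classes of length at most $k$.
\end{theorem}
\begin{proof}
Suppose that $\sum_{i\leq l}j^*\lambda_i(\alpha^i)=0$ is a homogeneous relation with $l\leq k$ and $\alpha=\alpha^l\neq0$. As $U$ is non-empty, $l\geq1$. By Lemma~\ref{lem:cocycle}, the class $\Theta_l\alpha\in E^1_{l,q}$ becomes a boundary on some page. It lies in $W_qE^1_{l,q}$, because Thom classes and the cohomology of $X^l$ are pure. For $s\geq2$ the source of $d^s$ has weights greater than $q$. By strictness, $\Theta_l\alpha$ is therefore the image under $d^1=\partial$ of an element of $W_qE^1_{l+1,q}$. After applying $\Alt$ and rescaling, we have
\begin{equation}\label{eq:hit}
\Theta_l\alpha=\int_{x_{l+1}}b,\qquad b\in W_mH^m_{Z_{l+1}}\text{ alternating},
\end{equation}
where $m=q+2n(l+1)$.

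Let $\bC^*$ act by scalars on $V$ and $E$, and trivially on $X$. Write $\hat H^*_{Z_i}$ for equivariant cohomology with supports, and $z$ for the generator of $H^2(B\bC^*)$. There is a Gysin sequence of mixed Hodge structures
\[
\hat H^{m-2}_{Z_i}(-1)\overset{z}{\lra}\hat H^m_{Z_i}\lra H^m_{Z_i}\lra\hat H^{m-1}_{Z_i}(-1).
\]
The last group has weights at least $m+1$, since it is computed on smooth algebraic approximations to the Borel construction. So $b$ lifts to an equivariant class $\hat b$, which we may take to be alternating. Let $\hat\Theta_l$ be the equivariant Thom class. By \eqref{eq:hit} and the Gysin sequence for $Z_l$,
\begin{equation}\label{eq:equivariant}
\hat\Theta_l\,\alpha=\int_{x_{l+1}}\hat b+z\,\hat b'
\end{equation}
for some alternating $\hat b'\in\hat H^*_{Z_l}$.

Forgetting supports maps $\hat H^*_{Z_i}$ to $H^*(X^i)[z]$ and sends $\hat\Theta_i$ to $e_1\cdots e_i$, where
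\[
e=z^{n+1}+c_1(E)z^n+\dots+c_n(E)z
\]
is the equivariant Euler class. We claim that for $i\leq k+1$ the image $f$ of any alternating class is divisible by $e_1\cdots e_i$. Over $G_i$, the set $Z_i$ is a vector subbundle of $V\times G_i$ with quotient $E_{x_1}\oplus\dots\oplus E_{x_i}$. By the Thom isomorphism, $f|_{G_i}$ is divisible by $e_1\cdots e_i$. This polynomial is symmetric and monic in $z$. By uniqueness of division, the remainder of $f$ is alternating and vanishes on $G_i$. It is then zero by hypothesis, which proves the claim.

Write the images of $\hat b$ and $\hat b'$ as $e_1\cdots e_{l+1}\,g$ and $e_1\cdots e_l\,g'$. Forgetting supports in \eqref{eq:equivariant} and cancelling the monic polynomial $e_1\cdots e_l$ gives
\[
\alpha=\int_{x_{l+1}}e_{l+1}\,g+z\,g'.
\]
The right-hand side is divisible by $z$, so $\alpha=0$. This is a contradiction.
\end{proof}

\subsection{Null subvarieties}
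We will use the following result of Deligne \cite[8.2.7]{De2}:
\begin{itemize}
\item[$(*)$] If $W$ is a closed subvariety of a smooth projective variety $P$, and $W'\to W$ is a surjective morphism from a projective variety, then $H^*(P)\to H^*(W)$ and $H^*(P)\to H^*(W')$ have the same kernel.
\end{itemize}

\begin{definition}
A closed subvariety of $X^l$ is \emph{null} if every class of $H^*(X^l)^-$ restricts to zero on it.
\end{definition}

Subvarieties of null varieties are null, and so are finite unions by $(*)$. The diagonals $x_i=x_{i'}$ are null, since a transposition acts trivially on them. The preimage of a null variety under a coordinate projection $X^l\to X^i$ is null, since $H^*(X^l)^-\subset H^*(X^i)^-\otimes H^*(X^{l-i})$.

\begin{proposition}\label{prop:null}
If $D_l$ is null for all $l\leq k+1$, then $j^*$ is injective on classes of length at most $k$.
\end{proposition}
\begin{proof}
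An alternating class that vanishes on $G_l$ is Poincar\'e dual to a cycle in $D_l$, so it is orthogonal to $H^*(X^l)^-$. Permutations preserve the orientation of $X^l$, so the intersection pairing is non-degenerate on $H^*(X^l)^-$. Hence the class is zero, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Torus actions and rational curves}
In this section we give a sufficient condition and a necessary condition for injectivity. We then check that they agree on the varieties of Theorem~\ref{thm:a}.

\subsection{Jets at the fixed points}
\begin{theorem}\label{thm:torus}
Suppose that an algebraic torus $T$ acts on $X$ with finitely many fixed points, and that $H^0(X,L)\to\bigoplus_{p\in X^T}(J^1L)_p$ is surjective. Then $j^*$ is injective.
\end{theorem}
\begin{proof}
For a smooth projective $T$-variety $P$, the map $H_T^*(P)\to H^*(P)$ is surjective and the map $H_T^*(P)\to H_T^*(P^T)$ is injective \cite{GKM}. So any $\alpha\in H^*(X^l)^-$ has an alternating lift $\hat\alpha\in H_T^*(X^l)$.

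The bundle $L$ admits a linearisation, so $D_l$ is $T$-invariant. Let $W\to D_l$ be an equivariant resolution of the disjoint union of its components. By hypothesis, tuples of distinct fixed points lie in $G_l$. Hence each fixed point of $D_l$ has two equal coordinates, and $\hat\alpha$ vanishes at it. Each component of $W^T$ maps to one such point. The pull-back of $\hat\alpha$ therefore vanishes on $W^T$, and so on $W$. By $(*)$, $D_l$ is null for every $l$, and Proposition~\ref{prop:null} applies.
\end{proof}

The hypothesis holds if $L=N^2\otimes N'$, where $N$ and $N'$ are very ample and the fixed points are linearly independent in the embedding given by $N$. Indeed, choose $s_p\in H^0(N)$ vanishing at all the fixed points except $p$. Then $s_p^2\,H^0(N')$ realises every $1$-jet at $p$, and has zero $1$-jet at the other fixed points.

\subsection{Lines and conics}
\begin{proposition}\label{prop:conic}
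Let $X$ be arbitrary, and let $C\subset X$ be a smooth rational curve with $L\cdot C\leq2$. Then the non-zero class $\lambda([\mathrm{pt}])\lambda([C])\in H^{4n}(\Gamma)$ lies in the kernel of $j^*$.
\end{proposition}
\begin{proof}
Apply Section~\ref{ss:complex} to $E|_C$. It computes the cohomology of the set $U_C\supset U$ of sections that are non-singular along $C$. Let $\alpha=[\mathrm{pt}]\times1-1\times[\mathrm{pt}]\in H^2(C^2)^-$. The pull-back of our class is a multiple of the restriction of $j^*\lambda_2(\alpha)\in H^{4n}(U_C)$, so it suffices to show that the latter vanishes.

The column $k=0$ of the spectral sequence lies in total degree $0$. The column $k=1$ lies in odd total degrees, because $Z_1$ is a vector bundle over $C$. By Lemma~\ref{lem:cocycle}, it is enough to show that $\Theta_2\alpha=0$ in $H^*_{Z_2}$.

Let $C^\circ=C^2\setminus\Delta$. The kernel of the restriction of $H^*_{Z_2}$ over $C^\circ$ comes from the Borel--Moore homology of $Z_2|_\Delta$, on which the transposition acts trivially. Since $\Theta_2\alpha$ is alternating, we may check its vanishing over $C^\circ$.

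Over $C^\circ$, the space $H^0(C,L|_C)$ has dimension at most $3$ and embeds in every fibre of the rank $4$ bundle $J^1(L|_C)_{x_1}\oplus J^1(L|_C)_{x_2}$. Its preimage in $F=E_{x_1}\oplus E_{x_2}$ is a subbundle $F'$ of positive corank, and $V\to F$ factors through $F'$. The Thom class of $F$ restricts on $F'$ to the product of the Thom class of $F'$ and the Euler class of $F/F'$. This Euler class annihilates $\alpha$, because $C^\circ\simeq S^2$.
\end{proof}

\subsection{Toric and homogeneous varieties}
\begin{proof}[Proof of Theorem~\ref{thm:a}]
Ample bundles on these varieties are very ample, and necessity is Proposition~\ref{prop:conic}. Assume that $L\cdot C\geq3$ for all smooth rational curves $C$. We check the hypothesis of Theorem~\ref{thm:torus}.

If $X$ is toric, $V$ has a basis of monomials indexed by the lattice points of a polytope. Its edges correspond to the invariant curves, so they have lattice length at least $3$. At the fixed point given by a vertex, the monomials with non-zero $1$-jet are the vertex and its $n$ neighbours along the edges, and their jets form a basis. These sets of $n+1$ monomials are disjoint for distinct vertices, which gives surjectivity.

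If $X=G/P$, let $N$ be the ample bundle of degree $1$ on every Schubert curve. These curves are smooth and rational, so $L\otimes N^{-2}$ is positive on them, and is therefore very ample. In the embedding given by $N$, the fixed points of a maximal torus are the extremal weight lines. They have distinct weights, so they are linearly independent. The observation after Theorem~\ref{thm:torus} now applies.
\end{proof}

\section{Subvarieties and their Hilbert functions}
We now let $X$ be arbitrary. We first show that a point of $D_l$ has many coordinates on a small linear section of $X$, and then that such configurations form null varieties. This gives Theorem~\ref{thm:d}, from which we deduce Theorems~\ref{thm:b} and~\ref{thm:c}.

\subsection{Dependent configurations}
The Rado--Horn theorem \cite{Ho} states that a finite family of vectors is a union of $t$ linearly independent subfamilies if and only if $|S'|\leq t\dim\langle S'\rangle$ for every subfamily $S'$. The next lemma is a form of Segre's bound; compare \cite{NT}.

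\begin{lemma}\label{lem:segre}
Let $t\geq1$, and let $N$ and $L\otimes N^{-2t}$ be very ample. If $(x_1,\dots,x_l)\in D_l$ has distinct coordinates, then some subset $S$ of them satisfies $h_S(N)\geq2$ and $|S|>t(h_S(N)-1)$.
\end{lemma}
\begin{proof}
Suppose not. Regard the points as lines in $H^0(N)^\vee$, fix $i$, and project from $x_i$. A non-empty set $S'$ of the other points then spans a space of dimension $h_{S'\cup\{x_i\}}(N)-1\geq|S'|/t$. So the other points split into $t$ sets, each of which is linearly independent together with $x_i$. For each set, choose a section of $N$ that vanishes on it and not at $x_i$. Their product $s_i\in H^0(N^t)$ vanishes at all the points except $x_i$. The spaces $s_i^2\,H^0(L\otimes N^{-2t})$ show that $(x_1,\dots,x_l)\in G_l$, a contradiction.
\end{proof}

\subsection{Alternating classes on fibre powers}
\begin{lemma}\label{lem:family}
Let $B$ be a projective variety and let $\cY\subset B\times X$ be closed. Suppose that $\beta(Y_b)\leq\beta<\infty$ for all its fibres $Y_b$. If $l>\beta+2\dim B$, then $\bigcup_{b\in B}Y_b^{\,l}\subset X^l$ is null.
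\end{lemma}
\begin{proof}
Let $\alpha\in H^m(X^l)^-$. By $(*)$ it suffices to show that $\alpha$ vanishes on the $l$-fold fibre power of $\cY$ over $B$.

Let $\cR$ be the direct image on $B$ of the Godement resolution of $\bQ_\cY$. By proper base change, the stalk $\cR_b$ computes $H^*(Y_b)$. Choose a graded linear map $\sigma$ from $H=H^*(X)$ to the global cocycles of $\cR$ that represents the pull-back to $\cY$. Under the K\"unneth isomorphism, the pull-back of $\alpha\in H^{\otimes l}$ to the fibre power is the class of $\sigma^{\otimes l}(\alpha)$ in $\mathbb H^m(B,\cR^{\otimes l})$.

Let $F_q\subset\cR$ be the subcomplex $\cdots\to\cR^{q}\to d\cR^q\to0$. Define
\[
\cF=\sum_{q_1+\dots+q_l\leq m-(l-\beta)}F_{q_1}\otimes\dots\otimes F_{q_l}\ \subset\ \cR^{\otimes l}.
\]
On each stalk the filtration $F_q$ splits as a filtration of complexes, and its $q$th graded piece has cohomology only in degree $q$. So the cohomology sheaves of $\cF$ vanish in degrees above $m-(l-\beta)$. Since $l-\beta>2\dim B$, it follows that $\mathbb H^m(B,\cF)=0$.

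It remains to see that $\sigma^{\otimes l}(\alpha)$ is a section of $\cF$, which can be checked at each $b\in B$. Let $I_b$ be the kernel of $H\to H^*(Y_b)$. The germs at $b$ of the elements of $\sigma(H^q)$ lie in $F_q$. Those of $\sigma(I_b^q)$ are coboundaries, so they lie in $F_{q-1}$. Extend a homogeneous basis of $I_b$ to one of $H$. This adds at most $\beta$ vectors, all of even degree. Since $\alpha$ is alternating, no tensor monomial in its expansion contains the same even basis vector twice. Each monomial thus has at least $l-\beta$ factors in $I_b$, and its image lies in $\cF_b$.
\end{proof}

\subsection{The numerical criterion}
The bundle $\Omega_X^i\otimes A^{i+1}$ is globally generated, being a quotient of the corresponding bundle on projective space. Hence
\begin{equation}\label{eq:gg}
\Lambda^pTX\otimes M\cong\Omega_X^{n-p}\otimes A^{n+2}\quad\text{is globally generated for all }p.
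\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:d}]
(i) We may assume that $k$ is finite. Let $l\leq k+1$ and $t=2(\gamma+2n)$. By Lemma~\ref{lem:segre}, a point of $D_l$ outside the diagonals has a set $S$ of coordinates such that, with $h=h_S(N)\geq2$,
\[
k+1\geq|S|>t(h-1)\geq\gamma h+2nh.
\]
Embed $X$ by $N$. Let $B_h$ be the closure, in the Grassmannian, of the set of linear spans of $h$ independent points of $X$. Then $\dim B_h\leq nh$, and the span of $S$ belongs to $B_h$.

For every $\Pi\in B_h$, the variety $Y_\Pi=X\cap\Pi$ satisfies $\gamma h_{Y_\Pi}(N)\leq\gamma h<k+1$. The hypothesis then gives $\beta(Y_\Pi)\leq\gamma h$. By Lemma~\ref{lem:family}, $\bigcup_{\Pi\in B_h}Y_\Pi^{|S|}$ is null. There are finitely many choices for $h$ and for the indices of $S$. So $D_l$ lies in a finite union of diagonals and preimages of null varieties, and Proposition~\ref{prop:null} applies.

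(ii) Let $l\leq\min\{k,\beta(Y)\}$ be finite. Odd-dimensional cycles give polynomial generators of $H^*(\Gamma)$, and even-dimensional cycles give exterior generators. So there is a non-zero product of $l$ linking classes of cycles in $Y$, and it has degree at least $l$. Let $V_Y$ be the image of $V$ in $H^0(Y,E|_Y)$. The image of our product under $j^*$ is non-zero and is pulled back from an open subset of $V_Y$. Therefore $l\leq2\dim V_Y$.

The bundle $E^\vee\otimes L\otimes M$ is an extension of $TX\otimes M$ by $M$. It is globally generated, by \eqref{eq:gg} and the Kodaira vanishing $H^1(X,M)=0$. So $n+1$ general sections of it give a map $E\to(L\otimes M)^{\oplus(n+1)}$ that is an isomorphism on a dense open subset of $Y$. It follows that $\dim V_Y\leq(n+1)h_Y(L\otimes M)$.
\end{proof}

\subsection{A bound depending only on the dimension}
\begin{lemma}\label{lem:bott}
We have $H^q(X,\Omega_X^p\otimes M^t)=0$ for all $p$, all $q>0$ and all $t\geq n+1$.
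\end{lemma}
\begin{proof}
Let $J=J^1A\otimes A^{-1}$. The bundle $J^1A$ is globally generated, with determinant $K_X\otimes A^{n+1}$. By the theorem of Demailly and Skoda \cite{DS}, the bundle $J^1A\otimes\det J^1A=J\otimes M$ is Nakano semipositive. So is the direct summand $\Lambda^pJ\otimes M^p$ of its $p$th tensor power. For $p\leq n$ the bundle $M^{t-p}\otimes K_X^{-1}$ is ample, so $\Lambda^pJ\otimes M^t$ has no higher cohomology by Nakano's vanishing theorem.

The lemma holds for $p=n$ by Kodaira vanishing. It follows for smaller $p$ by descending induction, using the sequences $0\to\Omega_X^p\to\Lambda^pJ\to\Omega_X^{p-1}\to0$.
\end{proof}

\begin{lemma}\label{lem:growth}
If $Y$ has pure dimension $s$ and $N$ is very ample, then $h_Y(N^{2m+1})\geq\binom{m+s}{s}h_Y(N)$ for all $m\geq0$.
\end{lemma}
\begin{proof}
Choose $h_Y(N)$ smooth points $y_i\in Y$ and sections $f_i\in H^0(X,N)$ such that $f_i$ vanishes at all these points except $y_i$. The sections in $f_i^{m+1}H^0(X,N^m)$ realise every $m$-jet on $Y$ at $y_i$, and have zero $m$-jet at the other points.
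\end{proof}

\begin{proposition}\label{prop:betti}
Let $\nu=(6n+1)(n^2+2n+2)$. For every closed subvariety $Y\subset X$, the rank of $H^*(X)\to H^*(Y)$ is at most $(2n+2)\,h_Y(M^\nu)$.
\end{proposition}
\begin{proof}
Group the components of $Y$ by dimension. By $(*)$, it suffices to prove the bound $2h_Y(M^\nu)$ when $Y$ has pure dimension $s$, and we may replace $H^*(Y)$ by the cohomology of a resolution $\tilde Y$. The rank is then the sum, over $p,q\leq s$, of the ranks $r_{pq}$ of the maps $H^q(X,\Omega_X^p)\to H^q(\tilde Y,\Omega^p_{\tilde Y})$.

Put $P=M^{n+1}$ and $N=P^{n+1}\otimes M=M^{n^2+2n+2}$. Choose general sections $u_0,\dots,u_n$ of $P$. They have no common zero on $X$, and $u_0,\dots,u_s$ have no common zero on $Y$. Their Koszul complexes give right resolutions of $\Omega_X^p$ and of $\Omega^p_{\tilde Y}$, whose $q$th terms are
\[
\Omega_X^p\otimes P^{q+1}\otimes\Lambda^{q+1}\bC^{n+1}\qquad\text{and}\qquad\Omega_{\tilde Y}^p\otimes P^{q+1}\otimes\Lambda^{q+1}\bC^{s+1}.
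\]
Pull-back of forms and the projection $\bC^{n+1}\to\bC^{s+1}$ define a map between them. The terms of the first resolution have no higher cohomology by Lemma~\ref{lem:bott}. Thus each class of $H^q(X,\Omega_X^p)$ is represented by a global section of the $q$th term, and its pull-back depends only on the image of that section in the second resolution. Hence
\[
r_{pq}\leq\binom{s+1}{q+1}\operatorname{rank}\Big(H^0(X,\Omega_X^p\otimes P^{q+1})\to H^0\big(Y,(\Omega_X^p\otimes P^{q+1})|_Y\big)\Big).
\]
By \eqref{eq:gg}, there are $\binom np$ sections of $\Lambda^pTX\otimes M$ that form a frame on a dense open subset of $Y$. Contracting with them bounds the rank on the right by $\binom nph_Y(P^{q+1}\otimes M)\leq\binom nph_Y(N)$.

Now $\sum_{p\leq s}\binom np\leq\binom{n+s}s$. Moreover $2^s\binom{n+s}s\leq\binom{3n+s}s$, because $2(n+i)\leq3n+i$ for $i\leq n$. Lemma~\ref{lem:growth} gives
\[
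\sum_{p,q\leq s}r_{pq}\leq2^{s+1}\binom{n+s}sh_Y(N)\leq2\binom{3n+s}sh_Y(N)\leq2h_Y(N^{6n+1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
If $H^{\mathrm{odd}}(X)\neq0$, then $H^*(\Gamma)$ is infinite dimensional and cannot inject into $H^*(U)$. Otherwise, Proposition~\ref{prop:betti} gives the inequality in Theorem~\ref{thm:d}(i) with $k=\infty$, $N=M^\nu$ and $\gamma=2n+2$. Since $(4\gamma+8n)\nu=(16n+8)\nu<d_n$, the bundle $L\otimes N^{-(4\gamma+8n)}$ is the product of $M$ and a nef bundle, so it is very ample.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $n$ be even, let $X\subset\CP^{n+1}$ be smooth of degree $m$, and take $A=\cO(1)$, so that $M=\cO(m)$. The product of all the generators of $H^*(\Gamma)$ has degree
\[
(n+1)\dim H^*(X)=(n+1)m^{n+1}+O(m^n).
\]
If $j^*$ is injective, this is at most $2h^0(L)$. For $L=A^d$ with $d$ fixed, this fails for large $m$. For $L=M^d$ we have $h^0(L)\leq m^{n+1}d^n/n!+O(m^n)$. Injectivity for all $m$ therefore forces $d^n\geq n!$, and so $d>n/3$.
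\end{remark}

\subsection{Varieties with odd cohomology}
\begin{proof}[Proof of the first part of Theorem~\ref{thm:c}]
Let $\delta=\lfloor\frac{d-1}{8n+4}\rfloor$, and take $d$ so large that $\delta\geq\dim H^*(X)$. If $\dim Y=s$, a finite linear projection onto $\CP^s$ shows that $h_Y(A^\delta)\geq\binom{\delta+s}s$. Put $k+1=\binom{\delta+r}r$.

If $s\geq r$, then $k+1\leq h_Y(A^\delta)$. If $1\leq s<r$, then $\beta(Y)\leq\dim H^*(X)\leq h_Y(A^\delta)$. If $s=0$, then $\beta(Y)=1\leq h_Y(A^\delta)$. So Theorem~\ref{thm:d}(i) applies with $N=A^\delta$ and $\gamma=1$. Classes of degree at most $k$ have length at most $k$, and therefore
\[
\iota(A^d)\geq\binom{\delta+r}{r}.
\]

For the upper bound, fix $Y$ of dimension $r$ with $\beta(Y)=\infty$. By Theorem~\ref{thm:d}(ii), the kernel of $j^*$ contains a non-zero class of length at most $(2n+2)h_Y(A^d\otimes M)+1=O(d^r)$. Linking classes have degree at most $2n+1$, so $\iota(A^d)=O(d^r)$.
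\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:c}]
Here $H^{\mathrm{odd}}(X)=H^n(X)$, the even cohomology has dimension $n+1$, and $X$ carries a holomorphic $n$-form $\omega\neq0$. We use two known results.

First, the monodromy of $H^n(X)$ is Zariski dense in the symplectic group \cite{Be}. For very general $X$, a subgroup of finite index in it lies in the Mumford--Tate group \cite[7.5]{De1}. So every $\Sym^iH^n(X)$ is an irreducible Hodge structure.

Second, for large $d'$, any $i\leq h^0(\cO_X(d'))/(n+1)$ general double points impose independent conditions on $\cO_X(d')$ \cite[Theorem~1.1]{AH}. Their ideal sheaf $\mathcal I$ is then $(d'+1)$-regular, so $\mathcal I(d'+1)$ is globally generated.

Take $d'=d-2n-2$. Given at most $n+1$ further distinct points, choose a section of $\mathcal I(d'+1)$ that vanishes at none of them. Its products with $H^0(\cO_X(2n+1))$ realise all $1$-jets at these points. So the $i$ general points, together with \emph{any} set of at most $n+1$ other points, impose independent conditions on the $1$-jets of $L=\cO_X(d)$.

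Let $l\leq k+1=\lfloor h^0(\cO_X(d'))/(n+1)\rfloor$, and suppose that $0\neq\alpha\in H^*(X^l)^-$ vanishes on $G_l$. Let $D'$ be the closure of the part of $D_l$ outside the diagonals. If $\eta\in H^*(X^l)$ vanishes on $D'$, then $\Alt\eta$ vanishes on $D_l$ by $(*)$, so $\int\alpha\,\eta=\int\alpha\Alt\eta=0$. Thus $\alpha$ is Poincar\'e dual to a cycle in $D'$.

Let $l-i\leq n+1$ be the largest number of even factors in a tensor monomial of $\alpha$. Multiply $\alpha$ by suitable even classes on the last $l-i$ factors and integrate over them. This gives a non-zero class in $\Sym^iH^n(X)\subset H^*(X^i)^-$ that vanishes outside the image $D''$ of $D'$ in $X^i$. By the independence statement above, $D''\neq X^i$. The classes of $\Sym^iH^n(X)$ that vanish outside $D''$ form a Hodge substructure. Its complexification does not contain $\omega\times\dots\times\omega$, because a non-zero holomorphic form has non-zero class on every dense Zariski open set. So this substructure is zero, a contradiction.

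By Theorem~\ref{thm:criterion}, $j^*$ is injective on classes of length at most $k$. A non-zero monomial of greater length has at least $k-n$ factors of degree $n+1$. Hence
\[
\iota(L)\geq(n+1)(k-n)=\dim U+O(d^{n-1}).
\]
In particular $H^1(U)\neq0$, so the irreducible discriminant $V\setminus U$ is a hypersurface and $U$ is affine. Thus $H^*(U)$ vanishes above degree $\dim U$, while $H^*(\Gamma)$ is non-zero in every degree divisible by $n+1$. This gives $\iota(L)\leq\dim U+n+1$.
\end{proof}

\appendix
\section{The jet map and the scanning map}
We worked with $j$ throughout. The following lemma transfers the results to $\scan$.

\begin{lemma}
The maps $j^*$ and $\scan^*$ first fail to be injective in the same degree. In particular, one is injective if and only if the other is.
\end{lemma}
\begin{proof}
The principal $\bC^*$-bundle $\Gamma\to\Gamma/\bC^*$ pulls back along $\scan$ to $U\to U/\bC^*$. The variety $Z_1$ is irreducible of dimension $\dim V-1$, and its image in $V$ is the discriminant. Up to sign, $j^*\lambda(1)$ is the linking number with the push-forward of $[Z_1]$.

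If the discriminant is a hypersurface, this push-forward is a positive multiple of a cone of positive degree. Then $\lambda(1)$ is non-zero on the orbits of $\bC^*$. By the Leray--Hirsch theorem, $\ker j^*=\ker\scan^*\otimes\Lambda(\lambda(1))$, which gives the claim.

Otherwise $U$ and $U/\bC^*$ are simply connected. The orbits of $\bC^*$ are then null-homotopic in the connected space $\Gamma$, so $H^1(\Gamma/\bC^*)\cong H^1(\Gamma)\neq0$. In this case both maps first fail to be injective in degree $1$.
\end{proof}

\end{document}
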